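\documentclass[11pt, twoside, leqno]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{txfonts}
\usepackage[margin=3cm]{geometry}

\allowdisplaybreaks

\def\rn{{\mathbb{R}^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\CB{{\mathcal B}}
\def\cm{{\mathcal M}}
\def\cp{{\mathcal P}}
\def\cs{{\mathcal S}}
\def\cl{{\mathcal L}}
\def\fz{\infty}
\def\lz{\lambda}
\def\tz{\theta}
\def\sz{\sigma}
\def\lf{\left}
\def\r{\right}
\def\ls{\lesssim}
\def\wz{\widetilde}
\def\wh{\widehat}
\def\one{\mathbf{1}}
\def\loc{{\rm loc}}
\def\HX{{H_X^A(\rn)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
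\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Direct Proof of the Duality between Anisotropic
Hardy Spaces and Ball Campanato-Type Function Spaces
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 42B30; Secondary 42B25, 42B35, 46E30.
\endgraf {\it Key words and phrases.}
expansive matrix, ball quasi-Banach function space, Hardy space,
Campanato-type function space, duality, tent, Carleson measure.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.7cm}
\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $A$ be an expansive matrix and $X$ a ball quasi-Banach function space.
Li, Yan, and Yang identified the dual of the Hardy space $H_X^A(\rn)$ with
an anisotropic ball Campanato-type function space, relying on the atomic and
the finite atomic characterizations of $H_X^A(\rn)$.
This article gives a short proof of their theorem, for all admissible indices,
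that starts from the definition of $H_X^A(\rn)$. It uses no
Calder\'on--Zygmund decomposition, no finite atomic quasi-norm, and no
vector-valued maximal inequality. The main observation is that a telescoping sum,
restricted to a tent from which an arbitrary family of tents has been removed,
is a multiple of a bounded atom. As an application, the Carleson measure
characterization of the dual space is obtained, with a necessary growth
condition, without the area function characterization of $H_X^A(\rn)$
or the theory of tent spaces.}
\end{minipage}
\end{center}

\vspace{0.3cm}

\section{Introduction\label{s1}}

The description of the dual of a Hardy space by mean oscillations goes back to
Fefferman and Stein \cite{fs72} for $H^1(\rn)$; for $H^p(\rn)$ with
$p\in(0,1)$, see Taibleson and Weiss \cite{tw80}. Two later extensions
concern us. Bownik \cite{b03} replaced the usual dilations by the powers of an
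expansive matrix $A$, and Sawano et al. \cite{shyy17} replaced $L^p(\rn)$ by a
ball quasi-Banach function space $X$. For such an $X$, oscillations on single
balls no longer describe the dual space. Zhang et al. \cite{zhyy22} found the
right substitute, in which finitely many balls are tested at the same time.

The Hardy space $\HX$, which combines both extensions, is due to Wang et al.
\cite{wyy24}. Li et al. \cite[Theorem 3.15]{lyy23} proved that its dual is the
anisotropic ball Campanato-type function space
$\cl^A_{X,q',d,\tz_0}(\rn)$, and then described this space by Carleson measures
\cite[Theorem 6.3]{lyy23}. Their proof of the duality rests on two theorems of
\cite{wyy24}: the atomic characterization of $\HX$, and the equivalence of the
finite atomic quasi-norm with that of $\HX$, which has a separate form for
bounded atoms. Related dual theorems in \cite{ct24,yhyy23,zhyy22} are also
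deduced from such characterizations, and most of the work lies in them.
Already for $X=L^p(\rn)$, the usual proof of the first one goes through the
Calder\'on--Zygmund decomposition of distributions \cite{b03}, and the second
one needs a further argument \cite{msv08}.

On the other hand, Calder\'on \cite{c77} showed that atoms can be produced by
cutting a reproducing formula along the tents over the level sets of a maximal
function; see also Wilson \cite{w85}. The works closest to this article are two
later versions of his method. Dekel et al. \cite{dkkp14} treated $H^p(\rn)$
by a discrete telescoping identity. They first bound the piece belonging to a
level set, then its restrictions to neighborhoods of arbitrary sets, and finally
the atoms, using the bounded overlap and the comparability of adjacent Whitney
balls. Song and Yan \cite{sy18} treated Hardy spaces associated with operators
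by intersecting differences of tents with differences of cones.

It is natural to ask how much of this machinery the dual theorem requires.
We show that the following two observations replace nearly all of it.
First, if a region is a tent minus a union of tents, then the scales at which a
given point sees this region form an interval, and only the two end scales are
seen in part. Thus, the corresponding piece of the telescoping sum is bounded,
for completely arbitrary balls (Lemma \ref{l-tent}). Second, we only decompose
a finite range of scales, with balls and coefficients that do not depend on this
range (Proposition \ref{p-dec}). The resulting series can be integrated term by
term against any locally integrable function. Hence finite atomic quasi-norms
never appear, and $q=\fz$ needs no separate treatment.

We take the telescoping identity \eqref{e-tel} from \cite{dkkp14}, and the use
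of tents from \cite{c77}. Lemmas \ref{l-sum} through \ref{l-cover} are variants
of standard arguments (compare \cite{b03,gk01,shyy17} and the Whitney lemma in
\cite{dkkp14}). The passage from a functional to a function is the classical
one, in the form used in \cite{lyy23,zhyy22}, and Section \ref{s4} follows the
pattern of \cite{fs72}. All these steps are proved below. Apart from textbook
analysis, we quote only the existence of the ellipsoid in \eqref{e-ell} and the
two facts in Lemma \ref{l-quote}.

The article has three further sections.

Section \ref{s2} collects the definitions and the only assumption on maximal
operators that we need.

In Section \ref{s3}, we prove the dual theorem (Theorem \ref{t-dual}).
Its hypotheses are implied by those of \cite[Theorem 3.15]{lyy23} and its
conclusion is the same.

In Section \ref{s4}, we deduce the Carleson measure characterization
(Theorem \ref{t-car}). It contains a growth condition which is absent from
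\cite[Theorem 6.3]{lyy23} but cannot be omitted (Remark \ref{r-car}).
The Littlewood--Paley characterizations of $\HX$ in \cite{lyy23} are neither
used nor reproved here.

Finally, we fix some notation. Let $\nn:=\{1,2,\ldots\}$ and
$\zz_+:=\nn\cup\{0\}$. We write $f\ls g$ for $f\le Cg$, where $C$ depends only
on the fixed data (the matrix, the space, the indices, and the auxiliary
kernels), and $f\sim g$ for $f\ls g\ls f$. Further dependence is shown as in
$C_{(f)}$. The exponent conjugate to $q$ is $q'$, the characteristic function
of $E$ is $\one_E$, and $\fint_E:=|E|^{-1}\int_E$. Functions are
complex-valued, and integrals with no indicated domain are over $\rn$.

\section{Preliminaries\label{s2}}

Fix a real $n\times n$ matrix $A$ that is \emph{expansive}, which means that all
its eigenvalues have modulus greater than $1$, and put $b:=|\det A|$. Fix
$\lz_->1$ smaller than all these moduli; when $A$ is diagonalizable, $\lz_-$ may
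also equal the least of them. Then $\lz_-\le b$ and
$\|A^{-k}\|\ls\lz_-^{-k}$ for any $k\in\zz_+$.
By \cite[p.\,5, Lemma 2.2]{b03}, there exist an open ellipsoid $\Delta$,
centered at the origin, and an $r\in(1,\fz)$ such that
\begin{equation}\label{e-ell}
|\Delta|=1\quad\text{and}\quad r\Delta\subset A\Delta.
\end{equation}
Let $B_k:=A^k\Delta$ and $\CB:=\{x+B_k:\ x\in\rn,\ k\in\zz\}$. A \emph{ball}
always means a member of $\CB$. For $B=x+B_k$ and $l\in\zz_+$, let
$B[l]:=x+B_{k+l}$, so that $|B[l]|=b^l|B|$. Fix $\sz\in\nn$ with
$r^\sz\ge3$. Since $B_k$ is convex and symmetric,
\begin{equation}\label{e-three}
B_k+B_k+B_k=3B_k\subset B_{k+\sz}.
\end{equation}
The \emph{step quasi-norm} $\rho$ equals $b^k$ on $B_{k+1}\setminus B_k$
and $0$ at the origin.

\begin{definition}\label{d-X}
Let $\|\cdot\|_X$ be a quasi-norm, with values in $[0,\fz]$, on the measurable
functions on $\rn$ modulo equality almost everywhere, and let
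$X:=\{f:\ \|f\|_X<\fz\}$. Then $X$ is a \emph{ball quasi-Banach function space} if
\begin{enumerate}
\item[(i)] $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$;
\item[(ii)] $0\le f_m\uparrow f$ implies $\|f_m\|_X\uparrow\|f\|_X$;
\item[(iii)] $\one_B\in X$ for any $B\in\CB$.
\end{enumerate}
It is a \emph{ball Banach function space} if, in addition, $\|\cdot\|_X$ is a
norm and $\int_B|f|\le C_{(B)}\|f\|_X$ for any $B\in\CB$ and $f\in X$. In this
case, the \emph{associate space} $X'$ is given by the norm
$\|w\|_{X'}:=\sup_{\|f\|_X\le1}\int|fw|$. The quasi-norm of $X$ is
\emph{absolutely continuous} if $\|f\one_{E_j}\|_X\to0$ whenever $f\in X$ and
the measurable sets $E_j$ decrease to $\emptyset$.
\end{definition}

By (i) and (ii), Fatou's lemma holds for $\|\cdot\|_X$. Let
$\cm f(x):=\sup_{x\in B\in\CB}\fint_B|f|$ be the \emph{Hardy--Littlewood maximal
function}, and let $X^{1/\tz}$ be the space with the quasi-norm
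$\|\,|\cdot|^{1/\tz}\|_X^\tz$.

\begin{assumption}\label{a-X}
The space $X$ is a ball quasi-Banach function space, and there exist
$\tz_0\in(0,1]$ and $p_0\in(\tz_0,\fz)$ such that $Y:=X^{1/\tz_0}$ is a ball
Banach function space and, with $s:=(p_0/\tz_0)'$, for any $w\in Y'$,
$$\lf\|[\cm(|w|^s)]^{1/s}\r\|_{Y'}\ls\|w\|_{Y'}.$$
\end{assumption}

This assumption is in force from now on, and we abbreviate $\tz:=\tz_0$. It is
implied by \cite[Assumption 2.11]{lyy23}. The vector-valued inequality in
\cite[Assumption 2.10]{lyy23} is not needed. Since $\tz\le1$ and $Y$ is normed,
$\|\cdot\|_X^\tz$ is countably subadditive.

The first fact below is the maximal theorem (see \cite[Section 3]{b03}). The
second follows from the Lorentz--Luxemburg theorem (see
\cite[Theorem 3.6]{ln24}) and monotone convergence.

\begin{lemma}\label{l-quote}
\begin{enumerate}
\item[{\rm(i)}] The operator $\cm$ is bounded on $L^q(\rn)$ for any $q\in(1,\fz]$.
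\item[{\rm(ii)}] For any measurable $h\ge0$,
$\|h\|_Y=\sup\{\int hw:\ w\ge0,\ \|w\|_{Y'}\le1\}$.
\end{enumerate}
\end{lemma}

For a Schwartz function $\zeta$, $k\in\zz$, and $N\in\nn$, let
$\zeta_k:=b^{-k}\zeta(A^{-k}\cdot)$, $\wz\zeta:=\zeta(-\,\cdot)$, and
$$\|\zeta\|_{\cs_N}:=\sup_{|\alpha|\le N}\sup_{x\in\rn}
\max\{1,\rho(x)\}^N|\partial^\alpha\zeta(x)|.$$
The \emph{grand maximal function} of $f\in\cs'(\rn)$ is
$$M_Nf(x):=\sup_{\|\zeta\|_{\cs_N}\le1}\ \sup_{k\in\zz,\,y\in x+B_k}
|f\ast\zeta_k(y)|.$$
Its level sets are unions of balls and hence open. By density, the supremum may
be restricted to $\zeta\in C_c^\fz(\rn)$. If $N\ge2$, then
$|\zeta|\ls\sum_{l\ge0}b^{-2l}\one_{B_l}$ for all these $\zeta$, and therefore
\begin{equation}\label{e-MM}
M_Nf\ls\cm f\quad\text{for any } f\in L^1(\rn).
\end{equation}

\section{Duality between $\HX$ and $\cl^A_{X,q',d,\tz_0}(\rn)$\label{s3}}

In this section, we state and prove the dual theorem. Let
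$$d_0:=\lf\lfloor\lf(\frac1\tz-1\r)\frac{\ln b}{\ln\lz_-}\r\rfloor
\quad\text{and}\quad\beta:=1+(d_0+1)\frac{\ln\lz_-}{\ln b},$$
and fix integers $d\ge d_0$ and $N\ge d_0+2$, as in \cite{lyy23}. Observe that
\begin{equation}\label{e-beta}
1\le1/\tz<\beta\le N.
\end{equation}

\begin{definition}
The \emph{anisotropic Hardy space} $\HX$ consists of all $f\in\cs'(\rn)$ with
$\|f\|_{\HX}:=\|M_Nf\|_X<\fz$.
\end{definition}

Let $\cp_d$ be the space of polynomials of degree at most $d$. A function has
\emph{vanishing moments} if it is orthogonal to $\cp_d$. For $q\in(1,\fz]$, let
$L^q_{c,d}$ be the space of compactly supported functions in $L^q(\rn)$ with
vanishing moments. These are exactly the multiples of the $(X,q,d)$-atoms of
\cite{lyy23}, so $L^q_{c,d}$ is the set denoted there by
$H^{A,q,d}_{X,{\rm fin}}(\rn)$.

For $B\in\CB$ and $g\in L^1(B)$, let $P_Bg\in\cp_d$ be determined by requiring
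that $(g-P_Bg)\one_B$ have vanishing moments. Expanding in an orthonormal basis
of $\cp_d$ on $B_0$ and changing variables, we obtain, for any $h\in L^\fz(B)$,
\begin{equation}\label{e-proj}
\sup_B|P_Bg|\ls\fint_B|g|\quad\text{and}\quad
\int_B(g-P_Bg)h=\int_Bg(h-P_Bh).
\end{equation}
For $t\in[1,\fz)$, balls $B^{(i)}$, and numbers $\lz_i\ge0$, write
$$\omega_t(g,B):=|B|\lf(\fint_B|g-P_Bg|^t\r)^{1/t}\quad\text{and}\quad
\Lambda(\{\lz_i,B^{(i)}\}):=
\lf\|\lf(\sum_i\lz_i^\tz\one_{B^{(i)}}\r)^{1/\tz}\r\|_X.$$

\begin{definition}\label{d-L}
The \emph{anisotropic ball Campanato-type function space}
$\cl_t:=\cl^A_{X,t,d,\tz_0}(\rn)$ consists of all $g\in L^t_\loc(\rn)$, taken
modulo $\cp_d$, for which there exists a constant $C$ such that
\begin{equation}\label{e-L}
\sum_i\lz_i\,\omega_t(g,B^{(i)})\le C\Lambda(\{\lz_i,B^{(i)}\})
\end{equation}
for all finite families $\{\lz_i,B^{(i)}\}$. The least such $C$ is $\|g\|_{\cl_t}$.
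\end{definition}

This is \cite[Definition 3.3]{lyy23}, with $\lz_i$ in place of
$\lz_i/\|\one_{B^{(i)}}\|_X$. By monotonicity, \eqref{e-L} extends to countable
families. By the H\"older inequality, $\|g\|_{\cl_1}\le\|g\|_{\cl_t}$.

\begin{theorem}\label{t-dual}
Let $X$ satisfy Assumption \ref{a-X} and have an absolutely continuous
quasi-norm, and let $q\in(\max\{1,p_0\},\fz]$. Then
$(\HX)^*=\cl^A_{X,q',d,\tz_0}(\rn)$. More precisely:
\begin{enumerate}
\item[{\rm(i)}] for any $g\in\cl_{q'}$, the functional $L_g(f):=\int fg$ on
$L^q_{c,d}$ has a unique bounded extension to $\HX$;
\item[{\rm(ii)}] any continuous linear functional on $\HX$ equals $L_g$ for a
unique $g\in\cl_{q'}$.
\end{enumerate}
Moreover, $\|L_g\|_{(\HX)^*}\sim\|g\|_{\cl_{q'}}$, with constants independent of $g$.
\end{theorem}

To prove Theorem \ref{t-dual}, we first record three routine estimates.

\begin{lemma}\label{l-sum}
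Let $l\in\zz_+$, and let countably many functions $h_i$ satisfy $h_i=0$ outside
$B^{(i)}[l]$ and $(\fint_{B^{(i)}[l]}|h_i|^{p_0})^{1/p_0}\le\lz_i$. Then
$$\lf\|\lf(\sum_i|h_i|^\tz\r)^{1/\tz}\r\|_X\ls
b^{l/\tz}\Lambda(\{\lz_i,B^{(i)}\}).$$
In particular,
\begin{equation}\label{e-dil}
\Lambda(\{\lz_i,B^{(i)}[l]\})\ls b^{l/\tz}\Lambda(\{\lz_i,B^{(i)}\})
\quad\text{and}\quad\|\one_{B_l}\|_X\ls b^{l/\tz}.
\end{equation}
Moreover, the constant function $1$ does not belong to $X$.
\end{lemma}

\begin{proof}
Let $w\ge0$, $\|w\|_{Y'}\le1$, and $W:=[\cm(w^s)]^{1/s}$. By the H\"older
inequality,
$$\int|h_i|^\tz w\le\lz_i^\tz\,|B^{(i)}[l]|\,\inf_{B^{(i)}}W
\le b^l\lz_i^\tz\int_{B^{(i)}}W.$$
The sum over $i$ is at most
$b^l\|\sum_i\lz_i^\tz\one_{B^{(i)}}\|_Y\|W\|_{Y'}$. Now use Assumption \ref{a-X}
and Lemma \ref{l-quote}(ii). For the last claim, note that $\one_{B_0}\in Y'$
and hence $\cm\one_{B_0}\in Y'$. This function is at least $b^{-l}$ on $B_l$ for
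any $l\in\zz_+$, so it is not integrable. Thus, $1\notin Y$.
\end{proof}

\begin{lemma}\label{l-ker}
Let $B=x_0+B_j$, and let $a$ vanish outside $B$, have vanishing moments, and
satisfy $\fint_B|a|\le1$. Let $K\ge N$ and $\|\zeta\|_{\cs_K}\le1$. Then
$|a\ast\zeta_{j+k}(y)|\le C_{(K)}b^{-k\beta}$ for any $k\in\zz$ and $y\in\rn$.
If $l\in\zz_+$ and $y+B_{j+k}\not\subset B[l+\sz]$, then
$$|a\ast\zeta_{j+k}(y)|\le C_{(K)}b^{-k\beta}\min\lf\{1,b^{-(l-k)K}\r\}.$$
\end{lemma}

\begin{proof}
After an affine change of variables, $B=B_0$. On the convex set
$A^{-k}(y-B_0)$, the derivatives of $\zeta$ of order at most $K$ are bounded by
$$E:=\sup_{z\in B_0}\max\{1,b^{-k}\rho(y-z)\}^{-K}\le1.$$
If $k\le0$, then $|a\ast\zeta_k(y)|\le b^{-k}E\le b^{-k\beta}E$. If $k>0$, we
subtract from $z\mapsto\zeta(A^{-k}y-A^{-k}z)$ its Taylor polynomial of degree
$d_0$ at the origin and obtain
$|a\ast\zeta_k(y)|\ls b^{-k}\lz_-^{-k(d_0+1)}E=b^{-k\beta}E$.
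Finally, let $k<l$ and $y+B_k\not\subset B_{l+\sz}$. By \eqref{e-three},
$y-z\notin B_l$ for any $z\in B_0$, and hence $E\le b^{-(l-k)K}$.
\end{proof}

\begin{lemma}\label{l-syn}
Let $q\in(\max\{1,p_0\},\fz]$, and let countably many $a_i\in L^q_{c,d}$
satisfy $a_i=0$ outside $B^{(i)}$ and
$\|a_i\|_{L^q(\rn)}\le\lz_i|B^{(i)}|^{1/q}$. Then
$\|\sum_iM_Na_i\|_X\ls\Lambda(\{\lz_i,B^{(i)}\})$. In particular,
$L^q_{c,d}\subset\HX$.
\end{lemma}

\begin{proof}
Write $M_Na_i=\sum_{l\ge0}h_{i,l}$, where $h_{i,0}$ is the restriction of
$M_Na_i$ to $B^{(i)}[\sz]$ and $h_{i,l}$, for $l\ge1$, is its restriction to
$B^{(i)}[l+\sz]\setminus B^{(i)}[l+\sz-1]$. We have
$$\lf(\fint_{B^{(i)}[l+\sz]}h_{i,l}^{p_0}\r)^{1/p_0}\ls b^{-l\beta}\lz_i.$$
For $l=0$, this follows from \eqref{e-MM}, Lemma \ref{l-quote}(i), and $q>p_0$.
For $l\ge1$, Lemma \ref{l-ker} with $K=N\ge\beta$ even gives
$h_{i,l}\ls b^{-l\beta}\lz_i$ pointwise. Since $\tz\le1$, Lemma \ref{l-sum} yields
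$$\lf\|\sum_iM_Na_i\r\|_X^\tz\le\sum_{l\ge0}\lf\|\sum_ih_{i,l}^\tz\r\|_Y
\ls\sum_{l\ge0}b^{l(1-\beta\tz)}\lf[\Lambda(\{\lz_i,B^{(i)}\})\r]^\tz,$$
and the series converges by \eqref{e-beta}.
\end{proof}

We now turn to the main part of the argument. Let $D_k:=B_{\sz k}$, so that
$3D_k\subset D_{k+1}$. Define the \emph{tent} over a ball $B$ by
$$T(B):=\{(y,k)\in\rn\times\zz:\ y+2D_k\subset B\}.$$
It is a closed subset of $\rn\times\zz$.

\begin{lemma}\label{l-cover}
For any open set $\Omega\ne\rn$, there exist at most countably many disjoint
balls $Q_i\subset\Omega$ such that $(y,k)\in\bigcup_iT(Q_i[3\sz])$ whenever
$y+D_k\subset\Omega$.
\end{lemma}

\begin{proof}
For $y\in\Omega$, let $\nu(y)$ be the largest integer $\nu$ with
$y+D_{\nu+1}\subset\Omega$. Let $\{Q_i\}$ be a maximal disjoint subfamily of
$\{y+D_{\nu(y)}\}_{y\in\Omega}$. Suppose $y+D_k\subset\Omega$ and put
$\nu:=\nu(y)\ge k-1$. Then $y+D_\nu$ meets some $Q_i=z+D_\kappa$, where
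$\kappa=\nu(z)$. If $\nu\ge\kappa+2$, then
$z+D_{\kappa+2}\subset y+3D_\nu\subset\Omega$, contrary to the definition of
$\nu(z)$. Thus, $\nu\le\kappa+1$ and
$$y+2D_k\subset z+D_\kappa+D_{\kappa+1}+2D_{\kappa+2}
\subset z+D_{\kappa+3}=Q_i[3\sz].\qedhere$$
\end{proof}

Fix $\varphi\in C_c^\fz(D_{-1})$ such that $\int P\varphi=P(0)$ for any
$P\in\cp_d$. (Take a nonzero $\eta\ge0$ in $C_c^\fz(D_{-1})$ and multiply it by
the polynomial that represents $P\mapsto P(0)$ in the inner product of
$L^2(\eta\,dx)$.) For $f\in\cs'(\rn)$ and $k\in\zz$, let
$$u_k:=f\ast(\varphi\ast\varphi)_{\sz k},\qquad
v_k:=f\ast(\varphi+\varphi_\sz)_{\sz k},\qquad
\Psi^{(k)}:=(\varphi-\varphi_\sz)_{\sz k}.$$
Then $\Psi^{(k)}$ is supported in $D_k$, has vanishing moments, and satisfies
$\|\Psi^{(k)}\|_{L^1(\rn)}\le2\|\varphi\|_{L^1(\rn)}$. Factoring a difference of
squares, we find that
\begin{equation}\label{e-tel}
u_k-u_{k+1}=\Psi^{(k)}\ast v_k.
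\end{equation}
By the definition of $M_N$, there exists a constant $C_0$, independent of $f$,
such that
\begin{equation}\label{e-F}
F(y,k):=|u_k(y)|+|u_{k+1}(y)|+|v_k(y)|\le C_0M_Nf(x)
\quad\text{for any } x\in y+D_k.
\end{equation}

The following lemma is the key to the proof.

\begin{lemma}\label{l-tent}
Let $R:=T(B)\setminus U$, where $B$ is a ball and $U$ is a union of at most
countably many tents. Assume that $F\le\lz$ on $R$. Then, for any $m\in\nn$,
$$a:=\sum_{k=-m}^{m-1}\Psi^{(k)}\ast\lf[\one_R(\cdot,k)v_k\r]$$
has vanishing moments and $|a|\le C_1\lz\one_B$, where
$C_1:=2+4\|\varphi\|_{L^1(\rn)}$.
\end{lemma}

\begin{proof}
Each term inherits the vanishing moments of $\Psi^{(k)}$ and is bounded by
$2\|\varphi\|_{L^1(\rn)}\lz$. Fix $x\in\rn$. The value of the $k$th term at $x$
depends only on the part of $R$ in the slice $\Gamma_k:=(x+D_k)\times\{k\}$.
We claim that, for any ball $B'$,
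\begin{equation}\label{e-mono}
\text{if $\Gamma_k$ meets $T(B')$, then $x\in B'$ and
$\Gamma_l\subset T(B')$ for any $l<k$.}
\end{equation}
Indeed, if $(y,k)$ lies in both sets, then
$x+3D_l\subset x+D_k\subset y+2D_k\subset B'$.

If no $\Gamma_k$ with $-m\le k<m$ meets $R$, then $a(x)=0$. Otherwise, $x\in B$;
let $k_1$ and $k_2$ be the least and the greatest such $k$. Suppose
$k_1<k<k_2$. By \eqref{e-mono}, $\Gamma_k\subset T(B)$ because $\Gamma_{k_2}$
meets $T(B)$, and $\Gamma_k$ misses $U$ because $\Gamma_{k_1}\not\subset U$.
Thus, $\Gamma_k\subset R$. If there are such $k$, then, by \eqref{e-tel}, their
terms add up to $u_{k_1+1}(x)-u_{k_2}(x)$, whose modulus is at most
$F(x,k_1+1)+F(x,k_2-1)\le2\lz$. Only the terms $k_1$ and $k_2$ remain,
and the lemma follows.
\end{proof}

\begin{proposition}\label{p-dec}
For any $f\in\HX$, there exists a family $\{\lz_i,B^{(i)}\}_{i\in\nn}$ with
$\Lambda(\{\lz_i,B^{(i)}\})\ls\|f\|_{\HX}$ such that, for any $m\in\nn$,
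$$u_{-m}-u_m=\sum_{i\in\nn}a_{i,m},\quad\text{where }
a_{i,m}\in L^\fz_{c,d}\ \text{ and }\ |a_{i,m}|\le\lz_i\one_{B^{(i)}}.$$
The function $\sum_i|a_{i,m}|$ is locally bounded, and it has compact support
if $f$ does. Moreover, $\int(u_{-m}-u_m)\zeta\to\langle f,\zeta\rangle$ as
$m\to\fz$, for any $\zeta\in C_c^\fz(\rn)$.
\end{proposition}

\begin{proof}
Since $1\notin X$, we have $\inf M_Nf=0$. Hence Lemma \ref{l-cover} applies to
each set $\Omega_j:=\{C_0M_Nf>2^j\}$, $j\in\zz$, and gives disjoint balls
$Q_{j,i}\subset\Omega_j$. Then
$$\sum_{j,i}2^{j\tz}\one_{Q_{j,i}}\le\sum_j2^{j\tz}\one_{\Omega_j}
\ls(M_Nf)^\tz,$$
and so \eqref{e-dil} implies that
$\Lambda_0:=\Lambda(\{2^j,Q_{j,i}[3\sz]\})\ls\|f\|_{\HX}$.

Let $T_{j,i}:=T(Q_{j,i}[3\sz])$ and $T_j:=\bigcup_iT_{j,i}$. By \eqref{e-F} and
Lemma \ref{l-cover}, $\{F>2^j\}\subset T_j$. If $(y,k)\in T_j$, then
$2^j\|\one_{y+D_k}\|_X\le\Lambda_0$, so each point with $F>0$ lies in $T_j$ for
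some largest $j$. Therefore, the disjoint sets
$$R_{j,i}:=T_{j,i}\setminus
\lf(\bigcup_{j'>j}T_{j'}\cup\bigcup_{i'<i}T_{j,i'}\r)$$
cover $\{F>0\}$, and $F\le2^{j+1}$ on $R_{j,i}$. Lemma \ref{l-tent} associates
with $R_{j,i}$ a function with vanishing moments that is bounded by
$C_12^{j+1}\one_{Q_{j,i}[3\sz]}$. By \eqref{e-tel}, these functions add up to
$u_{-m}-u_m$, and the sum of their moduli is at most
$\sum_{k=-m}^{m-1}|\Psi^{(k)}|\ast|v_k|$. Relabeling the pairs $(j,i)$, and
adding zero terms if necessary, we obtain all the claims except the last.

Finally, $u_{-m}\to f$ as distributions because $\int\varphi\ast\varphi=1$.
Also, $u_m\to0$ locally uniformly because $|u_m|\le C_0M_Nf(x)$ on $x+D_m$ for
any $x\in\rn$, and $\inf M_Nf=0$.
\end{proof}

We are ready to prove Theorem \ref{t-dual}.

\begin{proof}[Proof of Theorem \ref{t-dual}]
We proceed in four steps. The absolute continuity is first used in Step (3).

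Step (1) We show that, for any $f\in L^q_{c,d}$ and $g\in\cl_{q'}$,
\begin{equation}\label{e-pair}
\lf|\int fg\r|\ls\|f\|_{\HX}\|g\|_{\cl_1}.
\end{equation}
By Proposition \ref{p-dec}, dominated convergence, and \eqref{e-L},
$$\lf|\int(u_{-m}-u_m)g\r|
\le\sum_i\lf|\int a_{i,m}\,(g-P_{B^{(i)}}g)\r|
\le\sum_i\lz_i\,\omega_1(g,B^{(i)})\ls\|f\|_{\HX}\|g\|_{\cl_1},$$
uniformly in $m$. Let $m\to\fz$. Since $q'<\fz$, the mollifications of $g$
converge to $g$ in $L^{q'}_\loc(\rn)$, and hence
$\int u_{-m}g=\int f\,[g\ast(\wz\varphi\ast\wz\varphi)_{-\sz m}]\to\int fg$.
For large $m$, the function $u_m$ is supported in $D_m$ and has vanishing
moments, and $|u_m|\le C_{(f)}b^{-\sz m\beta}$ by Lemma \ref{l-ker}. Thus, by
\eqref{e-L}, \eqref{e-dil}, and \eqref{e-beta},
$$\lf|\int u_mg\r|\le C_{(f)}b^{-\sz m\beta}\omega_1(g,D_m)
\ls C_{(f)}b^{-\sz m(\beta-1/\tz)}\|g\|_{\cl_1}\to0.$$
This proves \eqref{e-pair}.

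Step (2) We show that, for any $g\in L^1_\loc(\rn)$,
\begin{equation}\label{e-norm}
\|g\|_{\cl_{q'}}\ls\|g\|_*:=
\sup\lf\{\lf|\int fg\r|:\ f\in L^\fz_{c,d},\ \|f\|_{\HX}\le1\r\}.
\end{equation}
Take a finite family $\{\lz_i,B^{(i)}\}$ and bounded functions $h_i$ with
$\|h_i\|_{L^q(B^{(i)})}\le|B^{(i)}|^{1/q}$. By \eqref{e-proj}, the functions
$a_i:=\lz_i(h_i-P_{B^{(i)}}h_i)\one_{B^{(i)}}\in L^\fz_{c,d}$ satisfy
$\|a_i\|_{L^q(\rn)}\ls\lz_i|B^{(i)}|^{1/q}$. From \eqref{e-proj} and Lemma
\ref{l-syn}, it follows that
$$\lf|\sum_i\lz_i\int_{B^{(i)}}(g-P_{B^{(i)}}g)h_i\r|=\lf|\int g\sum_ia_i\r|
\ls\|g\|_*\,\Lambda(\{\lz_i,B^{(i)}\}).$$
The supremum of the left-hand side over all choices of the $h_i$ is
$\sum_i\lz_i\omega_{q'}(g,B^{(i)})$. This proves \eqref{e-norm} and also shows
that $g\in L^{q'}_\loc(\rn)$ when $\|g\|_*<\fz$.

Step (3) We show that $L^\fz_{c,d}$ is dense in $\HX$. Apply Proposition
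\ref{p-dec} to $f\in\HX$ and fix $I\in\nn$. The functions $\sum_{i\le I}a_{i,m}$
are uniformly bounded and supported in a fixed ball. Along a subsequence of
$m$, they therefore converge weak-$*$ in $L^\fz(\rn)$ to some
$f_I\in L^\fz_{c,d}$. Along this subsequence,
$$(f-f_I)\ast\zeta_k(y)=\lim_m\sum_{i>I}a_{i,m}\ast\zeta_k(y)$$
for any $\zeta\in C_c^\fz(\rn)$, $k\in\zz$, and $y\in\rn$, and hence
$M_N(f-f_I)\le\liminf_m\sum_{i>I}M_Na_{i,m}$. By Fatou's lemma and Lemma
\ref{l-syn},
$$\|f-f_I\|_{\HX}\ls\|G_I\|_X,\quad\text{where }
G_I:=\lf(\sum_{i>I}\lz_i^\tz\one_{B^{(i)}}\r)^{1/\tz}.$$
For any $\varepsilon>0$, the sets $E_I:=\{G_I>\varepsilon G_0\}$ decrease to
$\emptyset$, and $G_I\le\varepsilon G_0+G_0\one_{E_I}$. Since $G_0\in X$, the
absolute continuity gives $\|G_I\|_X\to0$ as $I\to\fz$.

Step (4) Steps (1) and (3) prove (i), and \eqref{e-pair} and \eqref{e-norm} give
$\|L_g\|_{(\HX)^*}\sim\|g\|_{\cl_{q'}}$. In particular, $L_g$ determines $g$
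modulo $\cp_d$.

Now, let $L\in(\HX)^*$, and fix $t\in(\max\{1,p_0\},\fz)$. For any $m\in\zz_+$,
Lemma \ref{l-syn} shows that $L$ is bounded on the subspace of $L^t(B_m)$ formed
by the functions with vanishing moments. By the Hahn--Banach and the Riesz
theorems, it is represented there by some $g_m\in L^{t'}(B_m)$, which we
normalize by $P_{B_0}g_m=0$. By \eqref{e-proj}, $g_{m+1}-g_m$ agrees on $B_m$
with an element of $\cp_d$, and this element is zero by the normalization.
Thus, the $g_m$ define one function $g\in L^1_\loc(\rn)$ such that $L(f)=\int fg$
for any $f\in L^\fz_{c,d}$. Then $g\in\cl_{q'}$ by \eqref{e-norm}, and $L=L_g$ by
Step (3). This proves (ii) and completes the proof of Theorem \ref{t-dual}.
\end{proof}

Step (1) with $q=\fz$ says that $\|g\|_*\ls\|g\|_{\cl_1}$. Together with
Step (2), this gives the following conclusion, which does not require
absolute continuity.

\begin{corollary}\label{c-JN}
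Let $X$ satisfy Assumption \ref{a-X}, and let $q\in(\max\{1,p_0\},\fz]$. Then
$\cl_{q'}=\cl_1$ with equivalent norms.
\end{corollary}

\section{Carleson Measure Characterization of
$\cl^A_{X,1,d,\tz_0}(\rn)$\label{s4}}

In this section, we apply Corollary \ref{c-JN} and Lemmas \ref{l-sum} and
\ref{l-ker} to Carleson measures. Let $\phi\in C_c^\fz(\rn)$ vanish outside $B_0$
and have vanishing moments. Assume that there exists a $\psi\in\cs(\rn)$, whose
Fourier transform $\wh\psi$ has compact support away from the origin, such that
\begin{equation}\label{e-cal}
\sum_{k\in\zz}\wh\psi((A^*)^k\xi)\,\wh\phi((A^*)^k\xi)=1
\quad\text{for any }\xi\ne0,
\end{equation}
where $A^*$ is the transpose of $A$. In \cite{lyy23}, such a $\psi$ is supplied
by a lower bound for $|\wh\phi|$ on an annulus (Lemma 5.2 there).

\begin{definition}
For $B\in\CB$ and $h\in L^1_\loc(\rn)$, let
$\wh B:=\{(y,k)\in\rn\times\zz:\ y+B_k\subset B\}$ and
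$$\mu_h(\wh B):=\sum_{k\in\zz}\int\one_{\wh B}(y,k)\,|\phi_k\ast h(y)|^2\,dy.$$
Let $\|\mu_h\|_X^A$ be the least $C\in[0,\fz]$ such that, for all finite families,
$$\sum_i\lz_i\lf[|B^{(i)}|\,\mu_h\lf(\wh{B^{(i)}}\r)\r]^{1/2}
\le C\Lambda(\{\lz_i,B^{(i)}\}).$$
We call $\mu_h$ an \emph{$X$-Carleson measure} if $\|\mu_h\|_X^A<\fz$.
\end{definition}

\begin{theorem}\label{t-car}
Let $X$ satisfy Assumption \ref{a-X} with $p_0<2$, and let $h\in L^1_\loc(\rn)$.
Then $h\in\cl_1$ if and only if $\mu_h$ is an $X$-Carleson measure and
\begin{equation}\label{e-grow}
\sup_{m\in\zz_+}b^{-m/\tz}\int_{B_m}|h-P_{B_m}h|<\fz.
\end{equation}
In this case, $\|h\|_{\cl_1}\sim\|\mu_h\|_X^A$.
\end{theorem}

\begin{remark}\label{r-car}
A condition such as \eqref{e-grow} has to be added to
\cite[Theorem 6.3(ii)]{lyy23}. Indeed, let $n=1$, $A=2$, and $\phi$ be the
derivative of order $2d+2$ of an even, nonnegative bump function with small
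support. For $h(x):=x^{d+1}$, we have $\mu_h=0$ but $\|h\|_{\cl_1}\ne0$.
Since \eqref{e-grow} holds for any $h\in\cl_1$, assuming it loses no generality.
It plays the role of the integrability condition in \cite{fs72}.
\end{remark}

To prove Theorem \ref{t-car}, we need the following reproducing formula.

\begin{lemma}\label{l-rep}
If $h$ satisfies \eqref{e-grow} and $a\in L^\fz_{c,d}$, then
$$\int ah=\lim_{m\to\fz}\sum_{k=-m}^{m-1}\int(\phi_k\ast h)(\wz\psi_k\ast a).$$
\end{lemma}

\begin{proof}
By the equivalence of norms on $\cp_d$ and dilation,
$\sup_{B_{m+1}}|P|\ls\sup_{B_m}|P|$ for any $P\in\cp_d$ and $m\in\zz$. Iterate
this for $P:=P_{B_m}h-P_{B_{m+l}}h=P_{B_m}(h-P_{B_{m+l}}h)$. Using \eqref{e-proj}
and \eqref{e-grow}, we obtain a constant $C_2$ such that
\begin{equation}\label{e-poly}
\int_{B_{m+l}}|h-P_{B_m}h|\le C_{(h)}C_2^l\,b^{m/\tz}
\quad\text{for any } m,l\in\zz_+.
\end{equation}
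The case $m=0$ shows that $\int|h|(1+\rho)^{-K}<\fz$ for large $K$, which
justifies the use of the Fubini theorem below.

Let $\wh\Theta$ be the sum in \eqref{e-cal} restricted to $k\ge0$, with
$\wh\Theta(0):=1$. It equals $1$ near the origin and lies in $C_c^\fz(\rn)$.
Since $\sum_{k=-m}^{m-1}\psi_k\ast\phi_k=\Theta_{-m}-\Theta_m$, the sum in the
lemma equals
$$\int a\,(\Theta_{-m}\ast h)-\int h\,(\wz\Theta_m\ast a).$$
The first integral tends to $\int ah$, because $\Theta_{-m}$ is a rapidly
decreasing approximate identity. Next, fix $K\ge N$ with $b^K>C_2$. For large
$m$, Lemma \ref{l-ker} gives
$$|\wz\Theta_m\ast a|\le C_{(a)}b^{-m\beta}\sum_{l\ge0}b^{-lK}\one_{B_{m+l}}.$$
As $\wz\Theta_m\ast a$ has vanishing moments, we may replace $h$ by $h-P_{B_m}h$
in the second integral. By \eqref{e-poly}, its modulus is then at most
$C_{(a,h)}b^{-m(\beta-1/\tz)}$, which tends to $0$.
\end{proof}

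\begin{proof}[Proof of Theorem \ref{t-car}]
For $\zeta\in\{\phi,\wz\psi\}$, we have
$|\wh\zeta(\xi)|\ls\min\{|\xi|,|\xi|^{-1}\}$. The sum
$\sum_k|\wh\zeta((A^*)^k\xi)|^2$ is thus bounded for $1\le|\xi|\le\|A\|$, and
hence everywhere, by its invariance under $A^*$. By the Plancherel theorem,
\begin{equation}\label{e-pl}
\sum_{k\in\zz}\|\zeta_k\ast a\|_{L^2(\rn)}^2\ls\|a\|_{L^2(\rn)}^2
\quad\text{for any } a\in L^2(\rn).
\end{equation}

Let $h\in\cl_1$. Then \eqref{e-grow} follows from \eqref{e-L} and \eqref{e-dil}.
If $(y,k)\in\wh B$, the support and the vanishing moments of $\phi$ give
$\phi_k\ast h(y)=\phi_k\ast[(h-P_Bh)\one_B](y)$. Thus, \eqref{e-pl} implies that
$[|B|\mu_h(\wh B)]^{1/2}\ls\omega_2(h,B)$. By Corollary \ref{c-JN} with $q=2$,
$$\|\mu_h\|_X^A\ls\|h\|_{\cl_2}\ls\|h\|_{\cl_1}.$$

Conversely, assume \eqref{e-grow} and $\|\mu_h\|_X^A<\fz$. Let $B=x_0+B_j$. By
\eqref{e-proj}, there exists an $a\in L^\fz_{c,d}$ such that $|a|\ls\one_B$ and
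$\int ah=\omega_1(h,B)$. Partition $\rn\times\zz$ into the sets
$$E_0:=\wh{B[\sz]}\quad\text{and}\quad
E_l:=\wh{B[l+\sz]}\setminus\wh{B[l+\sz-1]},\quad l\in\nn.$$
If $l\ge1$ and $(y,j+k)\in E_l$, then $y\in B[l+\sz]$, and Lemma \ref{l-ker} with
$K=N+1\ge\beta+1$ gives $|\wz\psi_{j+k}\ast a(y)|\ls b^{-l\beta}b^{-|k-l|}$.
Using this for $l\ge1$ and \eqref{e-pl} for $l=0$, we find that
$$\sum_{k\in\zz}\int\one_{E_l}(y,k)\,|\wz\psi_k\ast a(y)|^2\,dy
\ls b^{-2l\beta}|B[l+\sz]|.$$
Lemma \ref{l-rep} and the Cauchy--Schwarz inequality on each $E_l$ now yield
$$\omega_1(h,B)\ls\sum_{l\ge0}b^{-l\beta}
\lf[|B[l+\sz]|\,\mu_h\lf(\wh{B[l+\sz]}\r)\r]^{1/2}.$$
Therefore, for any finite family, by \eqref{e-dil} and \eqref{e-beta},
$$\sum_i\lz_i\,\omega_1(h,B^{(i)})
\ls\|\mu_h\|_X^A\sum_{l\ge0}b^{-l\beta}\Lambda(\{\lz_i,B^{(i)}[l+\sz]\})
\ls\|\mu_h\|_X^A\,\Lambda(\{\lz_i,B^{(i)}\}).$$
Thus, $\|h\|_{\cl_1}\ls\|\mu_h\|_X^A$, which completes the proof of
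Theorem \ref{t-car}.
\end{proof}

\end{document}
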